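\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4,amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{rems}{Remarks}[section]

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bff}{\mathbf f}
\newcommand{\LL}{\mathbb L}
\newcommand{\slo}{{\rm sl}}
\newcommand{\spe}{{\rm sp}}
\newcommand{\Spe}{{\rm Sp}}

\begin{document}

\title{Ordinary complete intersections in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/P$ be a flag variety in characteristic $p>0$. We show that a general complete intersection of ample divisors in $G/P$ is ordinary: for every $p$ if $G$ is of type $A$, for every odd $p$ if $G$ is classical, and for $p\equiv1\bmod 60$ if $G$ is arbitrary. There is no condition on the degrees or on the dimension. For projective space this is a theorem of Illusie. We also show, for all $G$ and all $p$, that a general ample hypersurface has an invertible Hasse--Witt matrix. The latter result holds in any smooth projective variety which is Frobenius split by a $(p-1)$-th power.
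\end{abstract}

\maketitle

\section*{Introduction}
Let $X=G/P$ be a flag variety over an algebraically closed field $k$ of characteristic $p>0$ and let $Y\subseteq X$ be a smooth complete intersection of ample divisors. The Newton polygons of $Y$ lie on or above its Hodge polygons, and $Y$ is ordinary when they coincide. We consider the question whether a general $Y$ is ordinary. For projective space this question goes back to Mazur, and Illusie \cite{Il} proved that the answer is yes. We show that the answer is yes for $G/P$ whenever $p\equiv1\bmod N$, where $N$ is a divisor of $60$ determined by the root system and $P$. We have $N=1$ in type $A$ and $N\le2$ in types $B$, $C$ and $D$. So the question is settled for Grassmannians and their partial flag varieties in all characteristics, and for orthogonal and symplectic flag varieties in all odd characteristics. At the remaining primes we only settle it for the part of slope zero, and only for hypersurfaces.

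The part of slope zero is governed by the Hasse--Witt matrix. Its generic invertibility in projective space is due to Miller \cite{Mi} and Koblitz \cite{Ko}, and a combinatorial proof was given in \cite{AS}. Huang, Lian, Yau and Yu \cite{HLYY} extended that proof to hypersurfaces in toric varieties, and they used Bott--Samelson varieties to compute the Hasse--Witt invariant of Calabi--Yau hypersurfaces in $G/P$. As to the whole Newton polygon, Wan \cite{Wa} showed that for Laurent polynomials generic ordinarity can fail, but that it holds under a congruence on $p$ which depends on the Newton polytope. To our knowledge the question for $G/P$ was open, even for linear sections of Grassmannians.

We indicate where the difficulties lie. Illusie degenerates a hypersurface into a union of hypersurfaces of smaller degree, and the induction stops because a linear section of a projective space is a projective space. In $G/P$ the linear sections are the heart of the problem. They include K3 surfaces, Calabi--Yau varieties and varieties of general type, and a hyperplane section of a Grassmannian is never reducible. We degenerate a hyperplane section to a Schubert divisor instead. On a Bott--Samelson variety this divisor has normal crossings, but it is in general not reduced, and its strata belong to words which need not be reduced. The multiplicities force us to carry Kummer sheaves through the induction, and they produce Jacobi sums in the limit. This is where the congruence comes from. The non-reduced words can be removed in a Grothendieck ring, but there semicontinuity of Newton polygons makes no sense. So we compute the slopes of one iterated limit exactly, show that they satisfy the same recursion as the Hodge numbers in characteristic $0$, and apply semicontinuity only at the end.

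Section~\ref{s.prelim} contains the notation and four lemmas. In Section~\ref{s.HW} we prove Theorem~\ref{thm.HW}: if a smooth projective variety is split by a $(p-1)$-th power, then a general member of any ample complete linear system on it has an invertible Hasse--Witt matrix. This applies to every $G/P$, and also to complete symmetric varieties and to ordinary abelian varieties and K3 surfaces. In Section~\ref{s.degen} we let a section of a line bundle degenerate to one whose divisor has normal crossings, and we compare the effect on slopes with a formula for Hodge numbers, Proposition~\ref{prop.degen}. In Section~\ref{s.ci} we iterate this on Bott--Samelson varieties and obtain the main result, Theorem~\ref{thm.main}.

\section{Preliminaries}\label{s.prelim}
We take $G$ semisimple and simply connected, with maximal torus $T$, Borel subgroup $B=TU\subseteq P$ and Weyl group $W$. The parabolic subgroup $P$ is reduced. The roots of $U$ are the positive roots, $\alpha_i$ are the simple roots, $s_i$ the simple reflections and $\varpi_i$ the fundamental weights. All these objects are defined over $\mb Z$ and we will use them over several fields. Let $I_P$ be the set of $i$ for which $\varpi_i$ is a character of $P$, and put
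$$N={\rm lcm}\{\la\varpi_i,\beta^\vee\ra\,|\,i\in I_P,\ \beta\text{ a root},\ \la\varpi_i,\beta^\vee\ra>0\}\,.$$
We call a family of effective divisors on a smooth variety {\it transversal} if any $r$ of them meet in a smooth subscheme of pure codimension $r$. The divisors and their intersections may be empty or disconnected.

\subsection{Frobenius splitting}
Let $S$ be a smooth irreducible projective variety over $k$, let $F$ be its absolute Frobenius morphism and let $C:F_*\omega_S\to\omega_S$ be the Cartier operator. A {\it splitting} of $S$ is an $\mc O_S$-linear map $\sigma:F_*\mc O_S\to\mc O_S$ with $\sigma(1)=1$. One says that $S$ is {\it split by a $(p-1)$-th power} if there is a $\tau\in H^0(S,\omega_S^{-1})$ such that $\tau^{p-1}$ corresponds to a splitting under the isomorphism $H^0(S,\omega_S^{1-p})\cong{\rm Hom}(F_*\mc O_S,\mc O_S)$ of \cite[Sect.~1.3]{BK}. This splitting is given by $\sigma(a)=\tau\,C(a\tau^{-1})$.

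For a line bundle $\mc L$ we obtain, by tensoring, $p^{-1}$-linear maps $\sigma:H^0(S,\mc L^p)\to H^0(S,\mc L)$ and $C:H^0(S,\omega_S\ot\mc L^p)\to H^0(S,\omega_S\ot\mc L)$. They satisfy
\begin{equation}\label{eq.split}
\sigma(x^p)=x\quad\text{and}\quad\sigma(\tau\eta)=\tau\,C(\eta)
\end{equation}
for $x\in H^0(S,\mc L)$ and $\eta\in H^0(S,\omega_S\ot\mc L^p)$. Every flag variety is split by a $(p-1)$-th power, see \cite[Lem.~1.1]{Ta}.

\subsection{Ordinary varieties}
A smooth projective variety $Y$ over $k$ is {\it ordinary} if $H^j(Y,d\Omega^i_Y)=0$ for all $i,j$. Assume that the crystalline cohomology of $Y$ is torsion free and that the Hodge--de Rham spectral sequence degenerates. Then in each degree the Newton polygon lies on or above the Hodge polygon and has the same end points \cite[Thm.~8.39]{BO}, and $Y$ is ordinary if and only if the two polygons are equal in each degree \cite[Prop.~7.3]{BlKa}.

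\begin{lem}\label{lem.hodge}
Let $Y\subseteq X=G/P$ be the intersection of a transversal family of ample divisors, $d=\dim Y\ge1$, and let $Y_{\mb C}$ be such an intersection over $\mb C$ for the same line bundles. Then $Y$ and $Y_{\mb C}$ have the same Hodge numbers, and $Y$ satisfies the two assumptions above. It is ordinary if and only if its Newton and Hodge polygons agree in degree $d$.
\end{lem}
\begin{proof}
For a smooth subvariety $S\subseteq X$ consider the property
$$H^b(S,\Omega^a_S\ot\mc M^{-1})=0\quad\text{for $a+b<\dim S$ and all ample $\mc M$ on $X$.}\eqno(*)$$
It holds for $X$, since smooth projective Frobenius split varieties satisfy Akizuki--Nakano vanishing in every characteristic \cite[Thm.~1.1]{Pe}. Assume it holds for $S$ and let $S'\subseteq S$ be a smooth divisor cut out by a section of an ample line bundle $\mc L$ on $X$. We have exact sequences
$$0\to\Omega^a_S\ot\mc L^{-1}\to\Omega^a_S\to\Omega^a_S|_{S'}\to0,\qquad
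0\to\Omega^{a-1}_{S'}\ot\mc L^{-1}\to\Omega^a_S|_{S'}\to\Omega^a_{S'}\to0\,.$$
Twisting by $\mc M^{-1}$ we obtain $(*)$ for $S'$ by induction on $a$. The untwisted sequences then give $h^{a,b}(S')=h^{a,b}(S)$ for $a+b<\dim S'$.

So $h^{a,b}(Y)=h^{a,b}(X)$ for $a+b<d$. These numbers do not depend on the characteristic and they vanish for $a\ne b$, see \cite[II.6.18]{Jan}. Serre duality determines $h^{a,b}(Y)$ for $a+b>d$. Now $Y$ lifts to a smooth complete intersection over the Witt vectors, so the numbers $\chi(\Omega^a_Y)$ and the Betti numbers of $Y$ are those of $Y_{\mb C}$. The first fact gives the equality of the remaining Hodge numbers. The second then shows that each Betti number of $Y$ is the sum of the Hodge numbers of that degree, which forces degeneration and the absence of torsion. Finally, in degrees $\ne d$ the Hodge polygon is a straight line, so there it equals the Newton polygon.
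\end{proof}

\subsection{Bott--Samelson varieties}\label{ss.BS}
For the facts in this subsection we refer to \cite{Dem} and \cite[Ch.~2, 3]{BK}. For a dominant weight $\lambda$ let $V(\lambda)$ be the space of regular functions $f$ on $G$ with $f(gb)=\lambda(b)f(g)$ for $b\in B$. It is the space of global sections of a line bundle $\mc L(\lambda)$ on $G/B$, and its formation commutes with base change. We fix a $\mb Z$-basis of it. The ample line bundles on $G/P$ correspond to the sums of the $\varpi_i$, $i\in I_P$, with positive coefficients, and they are very ample.

Let $u_i:\mb G_a\to G$ be the root subgroup of $\alpha_i$ and let $n_i$ be the standard representative of $s_i$. A word $\bi=(i_1,\ldots,i_l)$ determines a smooth projective $B$-variety $Z_\bi$ of dimension $l$, an equivariant morphism $Z_\bi\to G/B$, and a transversal family of $B$-stable divisors $D_1,\ldots,D_l$. For $J\subseteq\{1,\ldots,l\}$ the intersection $D_J=\bigcap_{j\in J}D_j$ is isomorphic over $G/B$ to $Z_{\bi(J)}$, where $\bi(J)$ is obtained from $\bi$ by deleting the positions in $J$. The complement $Z_\bi^\circ$ of the $D_j$ is the affine space $\mb A^l$, and on it the map to $G/B$ is induced by
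$$e_\bi:\mb A^l\to G,\qquad e_\bi(z_1,\ldots,z_l)=u_{i_1}(z_1)n_{i_1}\cdots u_{i_l}(z_l)n_{i_l}\,.$$
If $\bi$ is a reduced word for $w$, then $e_\bi$ is an isomorphism onto a subvariety of $G$ which only depends on $w$, and which maps isomorphically onto the Schubert cell $BwB/B$.

Write the orbit $W\lambda$ as $\mu_1,\ldots,\mu_r$, in order of increasing height. Let $v_\lambda$ be the highest weight vector of the Weyl module, and let $\xi_j\in V(\lambda)$ be the {\it extremal section} whose value at $g$ is the coordinate of $gv_\lambda$ in the weight space of $\mu_j$. Let $\bi$ be a reduced word for $w$ and let $w\lambda=\mu_j$. Then $\xi_1,\ldots,\xi_{j-1}$ vanish on $Z_\bi$, we have $\xi_j\circ e_\bi=\pm1$, and the divisor of $\xi_j$ on $Z_\bi$ is
\begin{equation}\label{eq.mult}
\sum_{q=1}^lm_qD_q,\qquad m_q=\la\lambda,s_{i_l}\cdots s_{i_{q+1}}(\alpha_{i_q}^\vee)\ra\ge0\,.
\end{equation}
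In particular, if $\lambda=\varpi_i$ with $i\in I_P$, then each $m_q$ is zero or divides $N$.

A {\it generic system} over a field $\kappa$ is a list $\bff=(f_1,\ldots,f_c)$ of sections $f_i\in V(\lambda_i)$ over $\kappa$, with $\lambda_i$ dominant and nonzero, whose coordinates taken together are algebraically independent over the prime field. We denote its zero scheme in $G/B$ by $Y(\bff)$, and we write $Z_\bi\cap Y(\bff)$ for the inverse image in $Z_\bi$. In characteristic $p$ the following Bertini property needs a proof.

\begin{lem}\label{lem.bertini}
Let $\bff$ be a generic system and let $\bi$ be a word. Then the divisors of $f_1,\ldots,f_c$ on $Z_\bi$ together with $D_1,\ldots,D_l$ form a transversal family.
\end{lem}
\begin{proof}
It suffices to prove this for general sections over an algebraically closed field. Let $I\subseteq\{1,\ldots,c\}$ be non-empty and let $G/Q$ be the flag variety on which $\mc L(\sum_{i\in I}\lambda_i)$ is ample. The $V(\lambda_i)$, $i\in I$, embed $G/Q$ in a product of projective spaces. Let $O\subseteq G/Q$ be a Schubert cell, let $x\in O$, trivialise the line bundles near $x$, and take nonzero scalars $b_i$, $i\in I$. Then
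$$f_i(x)=0\ \ (i\in I),\qquad\sum_{i\in I}b_i\,df_i|_{T_xO}=0$$
are $|I|+\dim O$ independent linear conditions on $\bff$. The pair consisting of $x$ and $(b_i)$ up to scalars depends on $\dim O+|I|-1$ parameters. So a general $\bff$ satisfies these conditions for no choice of $I$, $O$, $x$ and $(b_i)$.

Now suppose that some of the $f_i$ vanish at $z\in D_J$ and have linearly dependent differentials on $T_zD_J$. Let $I$ be the support of a linear relation, let $x$ be the image of $z$ in the corresponding $G/Q$ and put $O=Ux$. Since $D_J$ is $U$-stable and the orbit map $U\to O$ is smooth, the image of $T_zD_J$ contains $T_xO$. This contradicts the first paragraph.
\end{proof}

\subsection{Slopes}\label{ss.slopes}
Fix a prime $\ell\ne p$, put $\Lambda=\ov{\mb Q}_\ell$, and fix a valuation $v:\Lambda^\times\to\mb Q$ which extends the $p$-adic valuation of $\mb Q$. The {\it slopes} of a $\Lambda$-representation of the Galois group of $\mb F_q$ are the numbers $v(a)/v(q)$, where $a$ runs through the eigenvalues of the geometric Frobenius. For the cohomology of a smooth projective variety they are the slopes of the Newton polygon, by \cite{KM}.

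Let $\kappa$ be a finitely generated field of characteristic $p$. By a {\it representation over $\kappa$} we mean the generic stalk of a lisse $\Lambda$-sheaf on a normal variety over a finite field whose function field $\kappa'\subseteq\ov\kappa$ is a finite extension of $\kappa$. We allow ourselves to enlarge $\kappa'$. Accordingly, we let $R(\kappa)$ be the direct limit over $\kappa'$ of the Grothendieck rings of these representations. Characters of finite order are equal to $1$ in $R(\kappa)$. For a variety $S$ over $\kappa$ and a lisse sheaf $\mc K$ of finite order on it we put
$$[S,\mc K]=\sum_i(-1)^i[H^i_c(S_{\ov\kappa},\mc K)]\in R(\kappa),\qquad[S]=[S,\Lambda],\qquad\LL=[\mb A^1]\,.$$
Sending a representation with slopes $b_1,\ldots,b_m$ to $\sum y^{b_i}$ defines a ring homomorphism $\slo:R(\mb F_p)\to\mb Z[y^{\mb Q}]$ with $\slo(\LL)=y$.

Let $t$ be an indeterminate and extend the $t$-adic valuation to $\ov{\kappa(t)}$. Let $M$ be a representation over $\kappa(t)$. By Grothendieck's monodromy theorem the inertia group acts unipotently after a finite extension. The semisimplification of $M$ under the decomposition group is then a representation $\spe_tM$ over $\kappa$. This defines a ring homomorphism $\spe_t:R(\kappa(t))\to R(\kappa)$ which is the identity on $R(\kappa)$ and commutes with exterior powers.

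For $b\in\mb Q$ we write $M\ge b$ if the variety and the lisse sheaf can be chosen such that all slopes at all closed points are $\ge b$. This property passes to subquotients and extensions. The next lemma is Deligne's semicontinuity argument, cf.\ \cite[1.10]{De2}.

\begin{lem}\label{lem.semicont}
If $M$ is a representation over $\kappa(t)$ with $M\ge b$, then $\spe_tM\ge b$.
\end{lem}
\begin{proof}
We may assume that the inertia group $\mc I$ acts unipotently. The logarithm of the monodromy shows that each constituent of $\spe_tM$ is a constituent of $M^{\mc I}(-j)$ for some $j\ge0$. So it is enough to show that $M^{\mc I}\ge b$.

Choose a normal variety $S$ with a prime divisor $E$ corresponding to the valuation, such that $M$ is lisse on $S\sm E$ with all slopes $\ge b$. Let $\iota$ be the inclusion of $S\sm E$. On a dense open subset of $E$ the sheaf $\iota_*M$ is lisse with generic stalk $M^{\mc I}$. Let $x$ be a closed point of this subset. Choose a curve through $x$ which is not contained in $E$, let $\ov\Gamma$ be its smooth projective model, with field of constants $\mb F_q$, and let $\Gamma\subseteq\ov\Gamma$ be a non-empty affine open subset which maps into $S\sm E$. The stalk $(\iota_*M)_x$ embeds in the inertia invariants of $M|_\Gamma$ at a point of $\ov\Gamma\sm\Gamma$ over $x$. Over $\ov{\mb F}_q$ we have the exact sequence
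$$H^0(\Gamma,M)\to\bigoplus_{z\in\ov\Gamma\sm\Gamma}M^{\mc I_z}\to H^1_c(\Gamma,M)\,.$$
The slopes of $H^0$ and $H^2_c$ are $\ge b$, since the first is a subspace of a stalk and the second a quotient of a stalk twisted by $(-1)$. By the Euler product, the $m$-th coefficient of the $L$-series of $M|_\Gamma$ has valuation $\ge mb\,v(q)$. The same then holds for its product with the reversed characteristic polynomial of Frobenius on $H^2_c$. By the trace formula this product is the reversed characteristic polynomial on $H^1_c$. So the slopes of $H^1_c$ are $\ge b$, and hence so are those of $(\iota_*M)_x$.
\end{proof}

For the rest of this subsection assume that $N$ divides $p-1$. Let $\omega:\mb F_p^\times\to\Lambda^\times$ be the Teichm\"uller character relative to $v$. For $\gamma\in\frac1N\mb Z$ let $\mc K_\gamma$ be the Kummer sheaf on $\mb G_m$ over $\mb F_p$ with trace function $\omega^{(p-1)\gamma}$. For an invertible function $\psi$ we denote the pull-back by $\mc K_\gamma(\psi)$. Multiplying $\psi$ by an element of $\kappa^\times$ does not change the class $[S,\mc K_\gamma(\psi)]$. Put $A=\{\frac1N,\frac2N,\ldots,1\}$. For $\gamma,\delta\in A$ put $\varepsilon(\delta,\gamma)=1$ if $\delta>\gamma$ and $\varepsilon(\delta,\gamma)=0$ otherwise, and define
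$$\theta(\delta,\gamma)=[\mb G_m,\mc K_\delta]-[\mb G_m\sm\{-1\},\mc K_\delta(z)\ot\mc K_\gamma(1+z^{-1})]\in R(\mb F_p)\,.$$

\begin{lem}\label{lem.jacobi}
We have $\slo\,\theta(\delta,\gamma)=y^{\varepsilon(\delta,\gamma)}$.
\end{lem}
\begin{proof}
We have $\theta(1,1)=(\LL-1)-(\LL-2)=1$. For $\gamma<1$ the substitution $z\mapsto1+z^{-1}$ gives $\theta(1,\gamma)=(\LL-1)-[\mb G_m\sm\{1\},\mc K_\gamma]=\LL$.

Now let $\delta<1$. Then $[\mb G_m,\mc K_\delta]=0$. The second sheaf is tame and it is ramified at $\infty$, so its only cohomology is a one-dimensional $H^1_c$. The Frobenius eigenvalue is $-J$, where
$$J=\sum_{z\in\mb F_p\sm\{0,-1\}}\omega(z)^a\,\omega(1+z)^b,\qquad a\equiv(p-1)(\delta-\gamma),\quad b\equiv(p-1)\gamma\pmod{p-1}\,.$$
If $\gamma=1$ or $\gamma=\delta$, then $J=\pm1$. Otherwise we can take $0<a,b<p-1$. Modulo the maximal ideal of $v$ we have $J\equiv-\binom{b}{p-1-a}$. If $\delta<\gamma$, then $a+b>p-1$, so $v(J)=0$. If $\delta>\gamma$, then the same argument applies to the conjugate Jacobi sum $\ov J$, and $J\ov J=p$ gives $v(J)=1$.
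\end{proof}

\subsection{Hodge polynomials}
Let $S$ be a complex variety and let $\mc K$ be a local system of rank one and finite order on $S$. Then $H^i_c(S,\mc K)$ is an eigenspace in the cohomology of a cyclic cover, so it has a Hodge filtration. We put
$$h(S,\mc K)=\sum_{i,j}(-1)^i\dim{\rm Gr}_F^jH^i_c(S,\mc K)\,y^j,\qquad h(S)=h(S,\mb C)\,.$$
Like $[S,\mc K]$, this is additive for stratifications and multiplicative for products, and $h(\mb A^1)=y$. Let $S$ be the complement of a strict normal crossing divisor $\Delta$ in a smooth projective variety $\ov S$. Let $\mc M$ be the extension of $\mc K\ot\mc O_S$ to a line bundle on $\ov S$ on which the connection has logarithmic poles with residues in $(0,1]$. Then
\begin{equation}\label{eq.hodge}
h(S,\mc K)=\sum_j(-y)^j\chi\big(\ov S,\Omega^j_{\ov S}(\log\Delta)\ot\mc M\big)\,.
\end{equation}
This is the Serre dual of the usual description of the Hodge filtration on $H^i(S,\mc K^{-1})$, see \cite{De1} and \cite{Ti}. Over $\mb C$ we let $\mc K_\gamma(\psi)$ be the local system of the line bundle with connection $\mc O_S\cdot\psi^\gamma$, where $\nabla\psi^\gamma=\gamma\,\psi^\gamma\,d\psi/\psi$.

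\section{Frobenius splittings and Hasse--Witt matrices}\label{s.HW}
In this section $p$ is arbitrary and $S$ is a smooth irreducible projective variety of dimension $n\ge1$ over $k$.

\begin{prop}\label{prop.det}
Let $\sigma$ be a splitting of $S$ and let $\mc L$ be a line bundle with $V=H^0(S,\mc L)\ne0$. Then for general $f\in V$ the map $x\mapsto\sigma(f^{p-1}x)$ is a bijection of $V$.
\end{prop}
\begin{proof}
Let $x_1,\ldots,x_r$ be a basis of $V$ and define linear forms $\sigma_i$ on $H^0(S,\mc L^p)$ by $\sigma(z)=\sum_i\sigma_i(z)^{1/p}x_i$. By \eqref{eq.split} we have $\sigma_i(x_j^p)=\delta_{ij}$. Write $f=\sum_ja_jx_j$ and put $M_{ij}=\sigma_i(f^{p-1}x_j)\in k[a_1,\ldots,a_r]$. We have to show that $\det(M_{ij})\ne0$.

As a polynomial in the $a_j$ and $x_j$, the expression $\Gamma=(f^p-\sum_ja_j^px_j^p)/p$ has integer coefficients. Differentiating with respect to the $a_j$ we get
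$$\sum_jf^{p-1}x_j\,da_j=\sum_jx_j^pa_j^{p-1}da_j+d\Gamma\,.$$
Now reduce modulo $p$ and apply $\sigma_i$. This gives $\sum_jM_{ij}\,da_j=a_i^{p-1}da_i+d\sigma_i(\Gamma)$. Both terms on the right are closed, and a product of closed forms one of which is exact is exact. So, taking the product over $i$, we see that
$$\big(\det(M_{ij})-(a_1\cdots a_r)^{p-1}\big)\,da_1\wedge\cdots\wedge da_r$$
is exact. The monomial $(a_1\cdots a_r)^{p-1}$ does not occur in any partial derivative. Therefore it has coefficient $1$ in $\det(M_{ij})$.
\end{proof}

\begin{thm}\label{thm.HW}
Assume that $S$ is split by a $(p-1)$-th power. Let $\mc L$ be an ample line bundle with $H^0(S,\mc L)\ne0$ and let $Y$ be the divisor of a general section $f$ of $\mc L$. Then Frobenius acts bijectively on $H^i(Y,\mc O_Y)$ for all $i$.
\end{thm}
\begin{proof}
Let $\sigma$ be given by $\tau^{p-1}$. Multiplication by $\tau$ embeds $H^0(S,\omega_S\ot\mc L)$ in $H^0(S,\mc L)$. By \eqref{eq.split} it intertwines the map $\eta\mapsto C(f^{p-1}\eta)$ with the map of Proposition~\ref{prop.det}. So the former is injective, and hence bijective. Its Serre dual is the map $f^{p-1}F$ on $H^n(S,\mc L^{-1})$, which is therefore bijective too.

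Since $S$ is split, we have $H^i(S,\mc L^{-1})=0$ for $i<n$ by \cite[Thm.~1.2.9]{BK}, and $F$ is bijective on all $H^i(S,\mc O_S)$. The maps $f^{p-1}F$, $F$ and $F$ form an endomorphism of the exact sequence $0\to\mc L^{-1}\to\mc O_S\to\mc O_Y\to0$. The five lemma finishes the proof.
\end{proof}

\begin{cornn}
For every flag variety $G/P$, every $p$ and every ample line bundle, a general hypersurface has an invertible Hasse--Witt matrix.
\end{cornn}

\begin{rems}
1.\ Theorem~\ref{thm.HW} also applies to smooth projective toric varieties, where it recovers the result of \cite{HLYY}. For $p\ne2$ it applies to the smooth projective toroidal embeddings of adjoint symmetric spaces, by \cite[Prop.~2.1, Sect.~3]{Ta}. Finally, if $\omega_S$ is trivial, then any splitting is a $(p-1)$-th power. So on an ordinary K3 surface or abelian surface, every ample complete linear system which contains a smooth curve contains an ordinary one.\\
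2.\ The matrix $(M_{ij})$ is the differential, divided by $p$, of the Frobenius lifting $a_i\mapsto a_i^p+p\,\sigma_i(\Gamma)$ modulo $p^2$. That such a divided differential is generically invertible was observed by Mehta and Srinivas \cite{MS}. Achinger and Zdanowicz \cite{AZ} applied this to the deformation space of a split variety with trivial canonical class, to make its first higher Hasse--Witt operation bijective.
\end{rems}

\section{Degeneration of a section}\label{s.degen}
From now on we assume that $N$ divides $p-1$. In this section the ground field is either $\mb C$ or a finitely generated field $\kappa$ of characteristic $p$. Let $S$ be a smooth equidimensional projective variety, possibly disconnected, and let $\xi$ and $g$ be sections of one line bundle on $S$. We assume that

\smallskip
\begin{enumerate}[({\rm D}1)]
\item the divisor of $\xi$ is $E=\sum_jm_jD_j$, where each $m_j$ is zero or divides $N$;
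\item the $D_j$ and the divisor $H$ of $g$ form a transversal family.
\end{enumerate}
\smallskip

Put $D=\sum_jD_j$, $S^\circ=S\sm D$, $D_J=\bigcap_{j\in J}D_j$ and $D_J^\circ=D_J\sm\bigcup_{j\notin J}D_j$. For $\delta\in\frac1N\mb Z$ let $\mc J(\delta)$ be the set of non-empty $J$ such that $m_j>0$ and $m_j\delta\in\mb Z$ for all $j\in J$. If $J\in\mc J(\delta)$, then the sheaf $\mc K_\delta(g/\xi)$ on $S^\circ\sm H$ is unramified along the $D_j$, $j\in J$. So it extends as a lisse sheaf across $D_J^\circ\sm H$. We denote the restriction of this extension to $D_J^\circ\sm H$ by $\mc K_{\delta,J}$.

The following lemma is a variant of the formula of Denef and Loeser \cite{DL} for the nearby fibre.

\begin{lem}\label{lem.nearby}
Let the ground field be $\kappa$ and consider $u=\xi/g:S^\circ\sm H\to\mb G_m$. On the punctured henselisation of $\mb A^1$ at $0$ the sheaves $R^iu_!\Lambda$ are iterated extensions of sheaves $M\ot\mc K_\delta$, with $M$ a representation of the Galois group of $\kappa$ and $\delta\in A$. Their alternating sum is $\sum_{\delta\in A}\Psi_\delta\cdot\mc K_\delta$, where
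$$\Psi_\delta=\sum_{J\in\mc J(\delta)}(1-\LL)^{|J|-1}[D_J^\circ\sm H,\mc K_{\delta,J}]\,.$$
\end{lem}
\begin{proof}
We also write $u$ for the coordinate of $\mb A^1$. Let $\mc S\subseteq S\times\mb A^1$ be given by $\xi=ug$. It is proper over $\mb A^1$, its fibre over $0$ is $E$, and it contains $S\sm H$ as an open subscheme. Let $\mc G$ be the extension by zero to $\mc S$ of the constant sheaf on $S^\circ\sm H$. By proper base change we have to compute the cohomology of $E$ with coefficients in the nearby cycles $R\Psi\mc G$.

First we show that $R\Psi\mc G$ vanishes on $H$ and on the $D_i$ with $m_i=0$. We use the following consequence of smooth base change. If a sheaf on a product $\mb A^1\times\mc S'$ is pulled back from $\mc S'$ over $\mb G_m\times\mc S'$ and is zero on $0\times\mc S'$, then its nearby cycles, relative to a function on $\mc S'$, vanish on $0\times\mc S'$.

Near a point of $E\sm H$ there are \'etale coordinates, including equations $x_j$ of the $D_j$ through the point, with $u=\prod x_j^{m_j}$. Here we use that the nonzero $m_j$ are prime to $p$. If the point lies on a $D_i$ with $m_i=0$, then the above remark applies to the coordinate $x_i$.

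Near a point of $E\cap H$ there are \'etale coordinates in which $\mc S$ is given by $\prod x_j^{m_j}=uz$, with $z$ an equation of $H$. Put $m=\sum m_j$, the sum over the $D_j$ through the point, and pull back along $z=z_1^m$. Since $\mc G$ is a direct summand of the direct image of its pull-back, it suffices to treat the pull-back. The equation $\prod x_j^{m_j}=uz_1^m$ is homogeneous in $z_1$ and the $x_j$ with $m_j>0$. So it defines a cone, which is the image of the total space of a line bundle under a proper map that is an isomorphism outside the vertex. On this line bundle our sheaf is zero on the zero section and pulled back from the base elsewhere. The above remark and proper base change give the vanishing along the vertex.

What remains of $E$ is the union of the strata $D_J^\circ\sm H$ with $J\in\mc J(1)$. Near such a stratum $\mc G$ is constant on the generic fibre, and $u$ defines a normal crossing divisor with multiplicities prime to $p$. By \cite[Exp.~I, 3.3]{SGA7} and \cite{Na} the nearby cycles are tame, and on the stratum we have
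$$R^q\Psi\Lambda=R^0\Psi\Lambda\ot\textstyle\bigwedge^q\big(\Lambda(-1)^{|J|-1}\big)\,.$$
Furthermore, the stalks of $R^0\Psi\Lambda$ are the regular representation of the quotient of order $\gcd(m_j\,|\,j\in J)$ of the tame inertia group. On the generic fibre $\mc K_\delta(u)\ot\mc K_\delta(g/\xi)$ is trivial. For each $\delta\in A$ with $J\in\mc J(\delta)$ this gives an embedding of $\mc K_\delta(u)\ot\mc K_{\delta,J}$ in $R^0\Psi\Lambda$. These embeddings account for each character of the regular representation once, so $R^0\Psi\Lambda$ is the direct sum of their images. The lemma follows from the spectral sequences of the stratification and of the nearby cycles.
\end{proof}

\begin{prop}\label{prop.degen}
Assume (D1) and (D2) and let $\gamma\in A$.
\begin{enumerate}[{\rm(i)}]
\item Let the ground field be $\kappa$ and put $f=\xi+tg$. Then
\begin{multline*}
\spe_t[S^\circ\sm\{f=0\},\mc K_\gamma(f/\xi)]\\
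=[S^\circ]-\sum_{\delta\in A}\sum_{J\in\mc J(\delta)}\theta(\delta,\gamma)(1-\LL)^{|J|-1}[D_J^\circ\sm H,\mc K_{\delta,J}]\,.
\end{multline*}
\item Let the ground field be $\mb C$. Then
\begin{multline*}
h(S^\circ\sm H,\mc K_\gamma(g/\xi))\\
=h(S^\circ)-\sum_{\delta\in A}\sum_{J\in\mc J(\delta)}y^{\varepsilon(\delta,\gamma)}(1-y)^{|J|-1}h(D_J^\circ\sm H,\mc K_{\delta,J})\,.
\end{multline*}
\end{enumerate}
\end{prop}
\begin{proof}
(i).\ We have $f/\xi=1$ on $S^\circ\cap H$ and $f/\xi=1+t/u$ on $S^\circ\sm H$. For a constructible sheaf $\mc F$ on $\mb G_m$ over $\kappa$ put
$$\Delta(\mc F)=\spe_t[\mb G_m\sm\{-t\},\mc F\ot\mc K_\gamma(1+t/u)]-[\mb G_m,\mc F]\,,$$
where the brackets again denote the alternating sum of the $H^i_c$. By the projection formula, the left-hand side of (i) equals $[S^\circ]+\sum_i(-1)^i\Delta(R^iu_!\Lambda)$.

Extend $\mc F\ot\mc K_\gamma(1+t/u)$ by zero to $\mb P^1$ and take nearby cycles at $t=0$. Near any point of the special fibre other than $u=0$ the sheaf $\mc K_\gamma(1+t/u)$ is lisse, and it is trivial on the special fibre. The extension by zero of $\mc F$ is universally locally acyclic over $\kappa$ \cite[Th.~finitude, 2.16]{SGA4h}. So away from $u=0$ the nearby cycles are this extension of $\mc F$, and $\Delta(\mc F)$ is the class of their stalk at $u=0$. This stalk is an exact functor of the restriction of $\mc F$ to the punctured henselisation at $0$. Lemma~\ref{lem.nearby} now gives
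$$\sum_i(-1)^i\Delta(R^iu_!\Lambda)=\sum_\delta\Psi_\delta\,\Delta(\mc K_\delta)\,.$$
The substitution $u=tz$ shows that $\Delta(\mc K_\delta)=-\theta(\delta,\gamma)$.\\
(ii).\ For $s\in\frac1N\mb Z$ and any $J$, possibly empty, put $D^J=\sum_{j\notin J}D_j$ and
$$\Phi_J(s)=\sum_q(-y)^q\chi\big(D_J,\Omega^q_{D_J}(\log D^J)\ot\mc O_S(-D^J-\lfloor sE\rfloor)\big)\,.$$
We write $\Phi$ for $\Phi_\emptyset$. By \eqref{eq.hodge} we have $\Phi(0)=h(S^\circ)$.

For $\delta\in A$ the connection on $\mc O_S(-D-\lfloor\delta E\rfloor)\cdot(g/\xi)^\delta$ has residue $1+\lfloor\delta m_j\rfloor-\delta m_j$ along $D_j$ and residue $\delta$ along $H$. These lie in $(0,1]$. If $J\in\mc J(\delta)$, then the connection on $\mc O_S(-D^J-\lfloor\delta E\rfloor)\cdot(g/\xi)^\delta$ has no pole along the $D_j$, $j\in J$, and its restriction to $D_J$ is the extension of $\mc K_{\delta,J}$ required in \eqref{eq.hodge}. By the residue sequence, allowing logarithmic poles along $H$ multiplies the class $\sum_q(-y)^q[\Omega^q_{D_J}(\log D^J)]$ in $K(D_J)[[y]]$ by $(1-y)/(1-y[\mc O(-H)])$. Since $H$ is linearly equivalent to $E$, we obtain
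\begin{align}
h(S^\circ\sm H,\mc K_\gamma(g/\xi))&=(1-y)\sum_{n\ge0}y^n\Phi(\gamma+n)\,,\label{eq.h1}\\
h(D_J^\circ\sm H,\mc K_{\delta,J})&=(1-y)\sum_{n\ge0}y^n\Phi_J(\delta+n)\,.\label{eq.h2}
\end{align}

By (D1), the divisor $\lfloor sE\rfloor-\lfloor(s-\frac1N)E\rfloor$ is the sum of the $D_j$ with $m_j>0$ and $m_js\in\mb Z$. We have $[\mc O(D_j)]=1+[\mc O_{D_j}(D_j)]$, and $\Omega^1_S(\log D)|_{D_J}$ is an extension of a trivial bundle of rank $|J|$ by $\Omega^1_{D_J}(\log D^J)$. Therefore
\begin{equation}\label{eq.jump}
\Phi(s)-\Phi(s-\tfrac1N)=-\sum_{J\in\mc J(s)}(1-y)^{|J|}\Phi_J(s)\,.
\end{equation}
Writing each $\Phi(\gamma+n)$ as $\Phi(0)$ plus a sum of such differences, we turn the right-hand side of \eqref{eq.h1} into
$$\Phi(0)+\sum_{s>0}y^{\lceil s-\gamma\rceil}\big(\Phi(s)-\Phi(s-\tfrac1N)\big)\,.$$
Write $s=\delta+n$ with $\delta\in A$ and $n\ge0$. Then $\lceil s-\gamma\rceil=n+\varepsilon(\delta,\gamma)$ and $\mc J(s)=\mc J(\delta)$. The assertion now follows from \eqref{eq.jump} and \eqref{eq.h2}.
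\end{proof}

By Lemma~\ref{lem.jacobi}, the homomorphism $\slo$ maps the coefficients in (i) to those in (ii).

\section{Complete intersections}\label{s.ci}
We return to flag varieties, keeping the assumption that $N$ divides $p-1$. Let $\bff$ be a generic system over $\kappa$. For $w\in W$, a word $\bi$, an element $\gamma\in A$ and a section $f\in V(\lambda)$ over $\kappa$ we put
\begin{align*}
c_w(\bff)&=[BwB/B\cap Y(\bff)]\,,\\
a_\bi^\gamma(\bff;f)&=[(Z_\bi^\circ\cap Y(\bff))\sm\{f=0\},\mc K_\gamma(f\circ e_\bi)]\,.
\end{align*}
We denote the column vector of the $c_w(\bff)$ by $c(\bff)$. For a generic system over $\mb C$ we define $\ov c_w(\bff)$, $\ov a_\bi^\gamma(\bff;f)$ and $\ov c(\bff)$ in the same way, with $h$ in place of the brackets.

\begin{lem}\label{lem.words}
Let $\bi$ be a word which is not reduced. Then $a_\bi^\gamma(\bff;f)$ is a linear combination of the $a_\bj^\gamma(\bff;f)$ with $\bj$ shorter than $\bi$. The coefficients are polynomials in $\LL$ which only depend on $\bi$, $\gamma$ and $\lambda$. The same relation, with $y$ in place of $\LL$, holds for the $\ov a_\bj^\gamma(\bff;f)$.
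\end{lem}
\begin{proof}
Replacing an initial segment of $\bi$ which is reduced by another reduced word for the same element changes $e_\bi$ by an automorphism of $\mb A^l$. So we may assume that $\bi=(\bj,i,i,\bk)$. Let $z,z'$ be the coordinates belonging to the two letters $i$. A computation in ${\rm SL}_2$ gives
$$u_i(z)n_iu_i(z')n_i=\begin{cases}\alpha_i^\vee(-1)\,u_i(z)&\text{if }z'=0,\\ u_i(z-1/z')n_i\cdot\alpha_i^\vee(-z')\,u_i(-1/z')&\text{if }z'\ne0.\end{cases}$$
Let $w$ be the product of the reflections in $\bk$. For $b=b_0b_1$ with $b_0\in T$ and $b_1\in U$ we have $b\,e_\bk(x)\in e_\bk(x')\,w^{-1}(b_0)\,U$, where $x\mapsto x'$ is an automorphism of affine space which depends regularly on $b$. This is checked one letter at a time.

So, after a change of coordinates, the locus $z'=0$ is $\mb A^1\times Z^\circ_{(\bj,\bk)}$ and the locus $z'\ne0$ is $\mb G_m\times Z^\circ_{(\bj,i,\bk)}$. In both cases the map to $G/B$ factors through the second projection. The function $f\circ e_\bi$ becomes $\pm f\circ e_{(\bj,\bk)}$ in the first case and $(-z')^m\,f\circ e_{(\bj,i,\bk)}$ in the second, where $m=\la w\lambda,\alpha_i^\vee\ra$. Hence
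$$a_\bi^\gamma=\LL\,a^\gamma_{(\bj,\bk)}+[\mb G_m,\mc K_{m\gamma}]\,a^\gamma_{(\bj,i,\bk)}\,.$$
The class $[\mb G_m,\mc K_{m\gamma}]$ is $\LL-1$ if $m\gamma\in\mb Z$ and zero otherwise. The proof for $h$ is the same.
\end{proof}

By a {\it degenerating section} of weight $\lambda$ we mean a section $\varphi\in V(\lambda)$ over a polynomial ring $\mb F_p[t_1,\ldots,t_s]$ whose coordinates are algebraically independent over $\mb F_p$. The order of the variables is part of the data. It determines, for every $\kappa$, the homomorphism
$$\Spe=\spe_{t_s}\circ\cdots\circ\spe_{t_1}:R(\kappa(t_1,\ldots,t_s))\to R(\kappa)\,.$$
If $\bff$ is a generic system over $\kappa$, then $(\bff,\varphi)$ is a generic system over $\kappa(t_1,\ldots,t_s)$.

\begin{prop}\label{prop.matrix}
Let $\lambda\ne0$ be a sum of fundamental weights $\varpi_i$ with $i\in I_P$. Then there exist a degenerating section $\varphi$ of weight $\lambda$ and a $W\times W$ matrix $M$ over $R(\mb F_p)$ with the following properties.
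\begin{enumerate}[{\rm(i)}]
\item $\Spe\,c(\bff,\varphi)=M\,c(\bff)$ for every $\kappa$ and every generic system $\bff$ over $\kappa$.
\item $\ov c(\bff,g)=\slo(M)\,\ov c(\bff)$ for every generic system $(\bff,g)$ over $\mb C$ with $g\in V(\lambda)$.
\end{enumerate}
\end{prop}
\begin{proof}
First assume that $\lambda$ is fundamental. Let $\xi_1,\ldots,\xi_r$ be the extremal sections from Section~\ref{ss.BS}. Let $\varphi_{r+1}$ be the section whose coordinates are the variables $t_{r+1},\ldots,t_s$, and put
$$\varphi_j=\xi_j+t_j\varphi_{j+1}\quad(1\le j\le r),\qquad\varphi=\varphi_1\,.$$
Each $\varphi_j$ has algebraically independent coordinates. We abbreviate $\Spe\,a_\bi^\gamma(\bff;\varphi)$ to $A_\bi^\gamma$.

Let $\bi$ be a reduced word for $w$ and let $w\lambda=\mu_j$. On $Z_\bi$ we have $\varphi=t_1\cdots t_{j-1}\varphi_j$. So $a_\bi^\gamma(\bff;\varphi)=a_\bi^\gamma(\bff;\varphi_j)$, and this class is not affected by the specialisation of $t_1,\ldots,t_{j-1}$. We apply Proposition~\ref{prop.degen}(i) over $\kappa(t_{j+1},\ldots,t_s)$ with
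$$S=Z_\bi\cap Y(\bff),\qquad\xi=\xi_j,\qquad g=\varphi_{j+1},\qquad t=t_j\,.$$
Here (D1) holds by \eqref{eq.mult} and (D2) by Lemma~\ref{lem.bertini}.

Let $J\in\mc J(\delta)$. The sheaf $\mc K_{\delta,J}$ is the restriction to $Y(\bff)$ of the analogous sheaf on $Z^\circ_{\bi(J)}\sm\{g=0\}$. The latter has the same ramification along $g=0$ as $\mc K_\delta(g\circ e_{\bi(J)})$. Their quotient is therefore a lisse sheaf of order dividing $N$ on the affine space $Z^\circ_{\bi(J)}$, so it is geometrically constant. Hence $[D_J^\circ\sm H,\mc K_{\delta,J}]=a^\delta_{\bi(J)}(\bff;\varphi_{j+1})$. This is equal to $a^\delta_{\bi(J)}(\bff;\varphi)$, since $\xi_1,\ldots,\xi_j$ vanish on $Z_{\bi(J)}$. Specialising the remaining variables we obtain
$$A_\bi^\gamma=c_w(\bff)-\sum_{\delta\in A}\sum_{J\in\mc J(\delta)}\theta(\delta,\gamma)(1-\LL)^{|J|-1}A^\delta_{\bi(J)}\,.$$
Over $\mb C$, Proposition~\ref{prop.degen}(ii) gives in the same way
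$$\ov a_\bi^\gamma(\bff;g)=\ov c_w(\bff)-\sum_{\delta\in A}\sum_{J\in\mc J(\delta)}y^{\varepsilon(\delta,\gamma)}(1-y)^{|J|-1}\,\ov a^\delta_{\bi(J)}(\bff;g)\,.$$
The words $\bi(J)$ are shorter than $\bi$, and for words which are not reduced we have Lemma~\ref{lem.words}. By induction on the length, these relations express every $A_\bi^\gamma$ as a linear combination of the $c_w(\bff)$ with coefficients in $R(\mb F_p)$ that do not depend on $\bff$. By Lemma~\ref{lem.jacobi}, applying $\slo$ to the coefficients gives an expression of $\ov a_\bi^\gamma(\bff;g)$ in the $\ov c_w(\bff)$. Finally, for a reduced word $\bi$ of $w$ we have $c_w(\bff,\varphi)=c_w(\bff)-a_\bi^1(\bff;\varphi)$, and likewise over $\mb C$. This proves the proposition for fundamental $\lambda$.

Now let $\lambda=\lambda'+\lambda''$ and assume that the proposition holds for $\lambda'$ and $\lambda''$, with matrices $M'$ and $M''$. As in \cite{Il} we degenerate to a product. Let $(\bff,f',f'',g)$ be a generic system, with $f',f'',g$ of weights $\lambda',\lambda'',\lambda$ and with divisors $H',H'',H$. We apply Proposition~\ref{prop.degen}(i) to $S=Z_\bi\cap Y(\bff)$, where $\bi$ is a reduced word for $w$. We take $\xi=f'f''$ and $\gamma=1$, and we add $H'$ and $H''$ to the boundary divisors. Only $\delta=1$ contributes. All intersections being taken inside $Z_\bi^\circ\cap Y(\bff)$, we find that the class of $\{f'f''+tg=0\}\sm(H'\cup H'')$ specialises to
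$$[H'\sm(H''\cup H)]+[H''\sm(H'\cup H)]+(1-\LL)[(H'\cap H'')\sm H]\,.$$
The rest of the zero set is $(H'\cup H'')\cap H$. Adding its class we get
\begin{multline}\label{eq.sum}
\spe_t\,c(\bff,f'f''+tg)\\
=c(\bff,f')+c(\bff,f'')-(1+\LL)\,c(\bff,f',f'')+\LL\,c(\bff,f',f'',g)\,.
\end{multline}
By Proposition~\ref{prop.degen}(ii) the corresponding formula holds over $\mb C$, with $\ov c(\bff,g)$ on the left and $y$ in place of $\LL$.

The last term of \eqref{eq.sum} again involves a section of weight $\lambda$, but the system has become longer. Put $n=\dim G/B$. We construct, for $j=n+1,n,\ldots,0$, a degenerating section $\psi_j$ of weight $\lambda$ and a matrix $M_j$ which satisfy (i) and (ii) for all $\bff$ of length at least $j$. For $j=n+1$ the scheme $Y(\bff)$ is empty, so we can take any $\psi_{n+1}$ and $M_{n+1}=0$. Given $\psi_{j+1}$, take copies $\varphi'$ and $\varphi''$, in new and disjoint variables, of the degenerating sections for $\lambda'$ and $\lambda''$. With one more variable $t$ put
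$$\psi_j=\varphi'\varphi''+t\psi_{j+1}\,.$$
We specialise first $t$, then the variables of $\psi_{j+1}$, then those of $\varphi''$, and then those of $\varphi'$. By \eqref{eq.sum} and its complex counterpart, (i) and (ii) hold with
$$M_j=M'+M''-(1+\LL)M''M'+\LL\,M_{j+1}M''M'\,.$$
So $\varphi=\psi_0$ and $M=M_0$ are as required.
\end{proof}

\begin{thm}\label{thm.main}
Assume that $p\equiv1\bmod N$. Let $\mc L_1,\ldots,\mc L_m$ be ample line bundles on $X=G/P$, where $m<\dim X$. Then the zero scheme of a general section of $\mc L_1\oplus\cdots\oplus\mc L_m$ is smooth and ordinary.
\end{thm}
\begin{proof}
Put $d=\dim X-m$ and let $\lambda_i$ be the weight of $\mc L_i$. The $\mc L_i$ are very ample, so the tuples of sections with transversal divisors form a dense open subscheme of the affine space $\prod_iV(\lambda_i)$ over $\mb F_p$. By Grothendieck's specialisation theorem, see \cite[Thm.~2.3.1]{Ka} and \cite[Thm.~2.1]{Cr}, the Newton polygon in degree $d$ is constant on a smaller dense open subscheme $\mc U$. Denote this polygon by $\Pi$ and the Hodge polygon by $\Pi_0$, both considered as functions. We have $\Pi\ge\Pi_0$, and by Lemma~\ref{lem.hodge} it suffices to show that $\Pi\le\Pi_0$.

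Take $\varphi_i$ and $M_i$ for $\lambda_i$ as in Proposition~\ref{prop.matrix}, in disjoint sets of variables. Let $Y\subseteq X$ be the zero scheme of $\varphi_1,\ldots,\varphi_m$ over the field of rational functions in all these variables. Let $\Spe$ specialise first the variables of $\varphi_m$, then those of $\varphi_{m-1}$, and so on. Let $\bff$ be a generic system over $\mb C$ with the same weights and let $Y_{\mb C}$ be its zero scheme in $G/P$. For the empty system we have $c_w=\LL^{l(w)}$ and $\ov c_w=y^{l(w)}$. So
$$\slo\,\Spe\,c(\varphi_1,\ldots,\varphi_m)=\slo\big(M_m\cdots M_1\,c(\emptyset)\big)=\ov c(\bff)\,.$$
The cells $BwB/B$ with $w$ minimal in its coset modulo the Weyl group of $P$ map isomorphically onto the Schubert cells of $X$. Summing over these $w$ we obtain
$$\slo\,\Spe[Y]=h(Y_{\mb C})\,.$$
By the weak Lefschetz theorem and Poincar\'e duality, the cohomology of $Y$ and of $Y_{\mb C}$ in a degree $i\ne d$ is a sum of copies of the Tate object of weight $i$, and the number of copies is the same Betti number of $X$. So these degrees contribute equally to both sides. Put $\mc H=H^d(Y,\Lambda)$, the geometric cohomology. Then
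$$\slo\,\Spe\,\mc H=\sum_jh^{j,d-j}(Y_{\mb C})\,y^j\,.$$
By Lemma~\ref{lem.hodge} this says that the slopes of $\Spe\,\mc H$ are those of $\Pi_0$. In particular, the least slope of $\Spe\bigwedge^j\mc H$ is $\Pi_0(j)$.

Since $(\varphi_1,\ldots,\varphi_m)$ is a generic system, it maps a dense open subset of the affine space of our variables into $\mc U$. On this subset $\mc H$ extends to a lisse sheaf with Newton polygon $\Pi$ at every closed point. So $\bigwedge^j\mc H\ge\Pi(j)$. Applying Lemma~\ref{lem.semicont} once for each variable we get $\Spe\bigwedge^j\mc H\ge\Pi(j)$. Thus $\Pi_0(j)\ge\Pi(j)$ for all $j$.
\end{proof}

\begin{cornn}
A general complete intersection of ample divisors in $G/P$ is ordinary in each of the following cases.
\begin{enumerate}[{\rm(i)}]
\item $p$ is arbitrary and the $\varpi_i$, $i\in I_P$, are minuscule. This includes all flag varieties of type $A$, the spinor varieties, the Cayley plane and the Freudenthal variety.
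\item $p$ is odd and all simple factors of $G$ are classical.
\item $p\equiv1\bmod6$ and $G$ is of type $G_2$ or $E_6$, or $p\equiv1\bmod12$ and $G$ is of type $F_4$ or $E_7$.
\item $p\equiv1\bmod60$.
\end{enumerate}
\end{cornn}
\begin{proof}
The number $\la\varpi_i,\beta^\vee\ra$ is the coefficient of $\alpha_i^\vee$ in $\beta^\vee$. It is at most $1$ for minuscule $\varpi_i$, at most $2$ in the classical types, at most $3$ in types $G_2$ and $E_6$, at most $4$ in types $F_4$ and $E_7$, and at most $6$ in type $E_8$.
\end{proof}

\begin{rems}
1.\ The corollary covers, in every characteristic, the Gushel--Mukai varieties contained in ${\rm Gr}(2,5)$, the hyperplane sections of ${\rm Gr}(3,10)$, and all Calabi--Yau complete intersections in Grassmannians.\\
2.\ The condition $N\le2$ means that $P$ is of classical type in the sense of standard monomial theory \cite{LS}. It also holds for several parabolic subgroups of the exceptional groups, for example for the adjoint variety of $E_8$. For these Theorem~\ref{thm.main} applies to all odd $p$.\\
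3.\ The congruence is used for the tameness in Lemma~\ref{lem.nearby} and for the slopes of the Jacobi sums in Lemma~\ref{lem.jacobi}. We do not know whether Theorem~\ref{thm.main} holds without it. By Theorem~\ref{thm.HW}, for a hypersurface a failure could not be detected by the Hasse--Witt matrix.
\end{rems}

\begin{thebibliography}{HLYY}
\bibitem[AZ]{AZ} P.~Achinger, M.~Zdanowicz, {\it Serre--Tate theory for Calabi--Yau varieties}, arXiv:1807.11295.
\bibitem[AS]{AS} A.~Adolphson, S.~Sperber, {\it $A$-hypergeometric series and the Hasse--Witt matrix of a hypersurface}, arXiv:1601.05127.
\bibitem[BO]{BO} P.~Berthelot, A.~Ogus, {\it Notes on crystalline cohomology}, Princeton University Press, 1978.
\bibitem[BlKa]{BlKa} S.~Bloch, K.~Kato, {\it $p$-adic \'etale cohomology}, Publ. Math. IH\'ES {\bf63} (1986).
\bibitem[BK]{BK} M.~Brion, S.~Kumar, {\it Frobenius splitting methods in geometry and representation theory}, Progr. Math. {\bf231}, Birkh\"auser, 2005.
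\bibitem[Cr]{Cr} R.~Crew, {\it Specialization of crystalline cohomology}, Duke Math. J. {\bf53} (1986).
\bibitem[De1]{De1} P.~Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES {\bf40} (1971).
\bibitem[De2]{De2} P.~Deligne, {\it La conjecture de Weil II}, Publ. Math. IH\'ES {\bf52} (1980).
\bibitem[Dem]{Dem} M.~Demazure, {\it D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf7} (1974).
\bibitem[DL]{DL} J.~Denef, F.~Loeser, {\it Motivic Igusa zeta functions}, J. Algebraic Geom. {\bf7} (1998).
\bibitem[HLYY]{HLYY} A.~Huang, B.~Lian, S.-T.~Yau, C.~Yu, {\it Hasse--Witt matrices, unit roots and period integrals}, arXiv:1801.01189.
\bibitem[Il]{Il} L.~Illusie, {\it Ordinarit\'e des intersections compl\`etes g\'en\'erales}, The Grothendieck Festschrift, Vol.~II, Progr. Math. {\bf87}, Birkh\"auser, 1990.
\bibitem[Jan]{Jan} J.~C.~Jantzen, {\it Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
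\bibitem[Ka]{Ka} N.~Katz, {\it Slope filtration of $F$-crystals}, Ast\'erisque {\bf63} (1979).
\bibitem[KM]{KM} N.~Katz, W.~Messing, {\it Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. {\bf23} (1974).
\bibitem[Ko]{Ko} N.~Koblitz, {\it $p$-adic variation of the zeta-function over families of varieties defined over finite fields}, Compositio Math. {\bf31} (1975).
\bibitem[LS]{LS} V.~Lakshmibai, C.~S.~Seshadri, {\it Geometry of $G/P$, V}, J. Algebra {\bf100} (1986).
\bibitem[MS]{MS} V.~B.~Mehta, V.~Srinivas, {\it Varieties in positive characteristic with trivial tangent bundle}, Compositio Math. {\bf64} (1987).
\bibitem[Mi]{Mi} L.~Miller, {\it \"Uber gew\"ohnliche Hyperfl\"achen I}, J. Reine Angew. Math. {\bf282} (1976).
\bibitem[Na]{Na} C.~Nakayama, {\it Nearby cycles for log smooth families}, Compositio Math. {\bf112} (1998).
\bibitem[Pe]{Pe} A.~Petrov, {\it Decomposition of de Rham complex for quasi-$F$-split varieties}, arXiv:2502.13356.
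\bibitem[SGA4$\frac12$]{SGA4h} P.~Deligne, {\it Cohomologie \'etale}, Lecture Notes in Math. {\bf569}, Springer, 1977.
\bibitem[SGA7]{SGA7} A.~Grothendieck et al., {\it Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. {\bf288}, Springer, 1972.
\bibitem[Ta]{Ta} R.~Tange, {\it Embeddings of spherical homogeneous spaces in characteristic $p$}, Math. Z. {\bf288} (2018).
\bibitem[Ti]{Ti} K.~Timmerscheidt, {\it Mixed Hodge theory for unitary local systems}, J. Reine Angew. Math. {\bf379} (1987).
\bibitem[Wa]{Wa} D.~Wan, {\it Newton polygons of zeta functions and $L$ functions}, Ann. of Math. (2) {\bf137} (1993).
\end{thebibliography}

\end{document}
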